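\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Percolation of plus spins in the high-dimensional Ising model:\\ monotonicity in the temperature fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in all sufficiently high dimensions, the probability that the origin lies in an infinite cluster of plus spins in the plus phase of the zero-field Ising model on $\Z^d$ is {\em not} increasing in the inverse temperature. This gives a negative answer to a question in the 1999 survey of Georgii, H\"aggstr\"om and Maes. We also expand this probability up to the critical point, and locate an interval on which it strictly decreases.
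\end{abstract}

\section{Introduction and main results}

The clusters of equal spins in the Ising model form one of the basic examples of {\em dependent percolation}; see \cite{GHM} for an overview. Their dependence on the external field is monotone, by stochastic domination. Their dependence on the temperature is much less clear. Lowering the temperature increases all spin correlations, as well as the clusters of the random-cluster representation. It is therefore natural to expect that it also helps the plus spins to percolate in the plus phase, and this is known to be true on regular trees \cite{Hag}. Georgii, H\"aggstr\"om and Maes \cite[Section 6.5]{GHM} posed the problem of deciding whether it is true on $\Z^d$, $d\ge2$.

In this paper we show that it is false when $d$ is large. The percolation probability first increases, then {\em decreases} on an interval that extends to the critical point, and then rises again.

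The reason is as follows. In high dimensions, a plus spin that fails to percolate is almost always surrounded by $2d$ minus spins. The edges at the origin penalize this configuration. On the other hand, averaging over the spins further out makes the neighbours of the origin interact like a Curie--Weiss model, which rewards it. To leading order in $1/d$, the temperature derivatives of the two effects cancel exactly at the critical point. Our main work is to compute the next order, uniformly up to criticality. It shows that the second effect takes over before the critical point is reached.

\subsection{Plus clusters in the Ising model}

\subsubsection{The plus phase}
For a finite graph $H$ and $\beta\ge0$, the zero-field Ising model gives $\sigma\in\{-1,+1\}^{V(H)}$ a probability proportional to
\[
\exp\Big\{\beta\sum_{xy\in E(H)}\sigma_x\sigma_y\Big\}.
\]
We write $\av{\cdot}_H$ for its expectation. Let $\Lambda_L$ be the nearest-neighbour graph on $[-L,L]^d\cap\Z^d$. The {\em plus phase} $\mu_\beta$ is the limit as $L\to\infty$ of the model on $\Lambda_L$ with plus boundary conditions. Let
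\[
m^*(\beta)=\E_{\mu_\beta}[\sigma_0],\qquad \beta_c=\inf\{\beta\colon m^*(\beta)>0\}.
\]

For $d\ge3$ and $\beta\le\beta_c$ there is a unique Gibbs measure (see \cite{FV}, and \cite{ADS} for $\beta=\beta_c$). In this range, therefore, $\mu_\beta$ is symmetric under the global spin flip and is the limit of $\av{\cdot}_{\Lambda_L}$. Moreover, the probability of every local event is continuous on $[0,\beta_c]$.

\subsubsection{The percolation probability}
Let $\cC$ be the set of vertices joined to the origin by a nearest-neighbour path of plus spins, with $\cC=\varnothing$ if $\sigma_0=-1$. We study
\[
\Theta(\beta)=\mu_\beta(|\cC|=\infty).
\]

\noindent{\bf Notation.} Throughout the paper,
\[
n=2d,\qquad b=n\beta,\qquad t=\tanh\beta,
\]
and $|x|$ is the $\ell^1$-norm of $x\in\Z^d$. We always assume that $d$ exceeds a large absolute constant $d_0$. The constants implicit in $O(\cdot)$ do not depend on $d$, $\beta$ or the volume. We write $N=\{z\colon|z|=1\}$ and $B=N\cup\{0\}$. For $K\subset\Z^d$, we let $\bar K$ be the union of $K$ and the set of its neighbours, and $\partial K$ the set of {\em edges} with exactly one endpoint in $K$.

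\subsubsection{Previous results}
The closest earlier work is that of H\"aggstr\"om \cite{Hag}, described in \cite[Section 6.5]{GHM}. He proved that the analogue of $\Theta$ on a regular tree is increasing in $\beta$. In response to a question of Cammarota, he also constructed a graph on which the probability that two given vertices lie in the same spin cluster is not increasing in $\beta$.

Liggett and Steif \cite{LS} showed that the plus phases on $\Z^d$ at different temperatures are not stochastically ordered. This rules out a proof by domination, but does not decide the question for any particular event. Coniglio, Nappi, Peruggi and Russo \cite{CNPR} showed that $\Theta(\beta)>0$ for $\beta>\beta_c$. Aizenman, Bricmont and Lebowitz \cite{ABL} showed that in high dimensions even the minority spins percolate slightly above $\beta_c$. We are not aware of an answer to the monotonicity question on $\Z^d$ for any $d\ge2$.

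\subsection{Main results}
We shall see in Lemma \ref{lem-G} that
\begin{equation}\label{betac}
\beta_c=\frac1n+\frac1{n^2}+O(n^{-3}).
\end{equation}
Our first result shows that $\Theta$ turns around at a distance of about $4/n^2$ below $\beta_c$.

\begin{theorem}[Failure of monotonicity]\label{thm-main}
There are absolute constants $d_0,\kappa,c>0$ such that the following holds for all $d\ge d_0$. Let
\[
\beta_\pm=\frac1n-\frac3{n^2}\pm\frac{\kappa}{n^3}.
\]
Then $0<\beta_-<\beta_+<\beta_c$, and
\begin{enumerate}[(a)]
\item $\Theta$ is strictly increasing on $[0,\beta_-]$;
\item $\Theta$ is strictly decreasing on $[\beta_+,\beta_c]$, and
\[
\Theta(\beta_+)-\Theta(\beta_c)=\frac{1+O(1/d)}{\sqrt{\e}\;d^2\,4^d};
\]
\item $\Theta(\beta)<\frac12$ for all $\beta\le\beta_c$, whereas $\Theta\big((1+\e^{-cd})\beta_c\big)>\frac12$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) follow from an expansion of the derivative of $\Theta$.

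\begin{theorem}[Expansion up to the critical point]\label{thm-exp}
For $d\ge d_0$, the function $\Theta$ is Lipschitz on $[0,\beta_c]$, and for almost every $\beta$ in this interval
\begin{equation}\label{eq-der}
\frac{\dd}{\dd\beta}\log\Big(\frac12-\Theta(\beta)\Big)=n(b-1)+6b^3-3b+O(1/n).
\end{equation}
Consequently, for all $\beta\in[0,\beta_c]$,
\begin{equation}\label{eq-exp}
\Theta(\beta)=\frac12-2^{-n-1}\exp\Big\{-b+\frac{b^2}2+\frac{3(b^4-b^2)}{2n}+O(n^{-2})\Big\}.
\end{equation}
\end{theorem}

We also find that the non-monotonicity of connection probabilities in \cite{Hag} occurs on the hypercubic lattice itself.

\begin{corollary}[Connection probabilities]\label{cor-conn}
Let $d\ge d_0$ and $\beta_+\le\beta_1<\beta_2<\beta_c$. Then $\mu_{\beta_1}(x\in\cC)>\mu_{\beta_2}(x\in\cC)$ for all but finitely many $x\in\Z^d$.
\end{corollary}

\subsection{Discussion}

\paragraph{Low dimensions.}
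We have not computed $d_0$, and our proof says nothing about small $d$. In particular, the question remains open for $d=2$. There $\Theta$ vanishes for $\beta<\beta_c$, so the mechanism found here is absent.

\paragraph{The ordered phase.}
Theorem \ref{thm-main}(c) shows that $\Theta$ more than recovers its loss within an exponentially small distance of $\beta_c$. We expect that $\Theta$ is increasing on all of $[\beta_c,\infty)$, but we do not prove this.

\paragraph{Comparison with trees.}
On the $n$-regular tree, with $\beta$ below its critical value, the origin is an isolated plus spin with probability $\frac12(1+\e^{2\beta})^{-n}$. This is decreasing in $\beta$. The terms $b^2/2$ and $3b^4/(2n)$ in \eqref{eq-exp} come from paths of length two and four that join neighbours of the origin and avoid the origin. A tree has no such paths.

\paragraph{Organisation of this paper.}
Section \ref{sec-CW} explains the leading order. Section \ref{sec-corr} collects the bounds on correlations that we need. Section \ref{sec-iso} treats the event $\cC=\{0\}$, and Section \ref{sec-large} shows that larger finite clusters are negligible. The main results are deduced in Section \ref{sec-proofs}.

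\subsection{Preliminaries: a Curie--Weiss computation}\label{sec-CW}
Let $\beta\le\beta_c$. For a finite set $S$, put
\[
\pi_\beta(S)=\mu_\beta(\sigma_x=+1\text{ for all }x\in S).
\]
Let $K\ni0$ be finite and connected. The event $\cC=K$ says that the spins are plus on $K$ and minus on $\bar K\setminus K$. Flipping the spins in $K$ makes all of $\bar K$ minus, and multiplies the weight by $\e^{2\beta|\partial K|}$. By the spin-flip symmetry,
\begin{equation}\label{eq-flip}
\mu_\beta(\cC=K)=\e^{-2\beta|\partial K|}\,\pi_\beta(\bar K).
\end{equation}
Since $\mu_\beta(\sigma_0=+1)=\frac12$, we also have
\begin{equation}\label{eq-split}
\tfrac12-\Theta(\beta)=I(\beta)+R(\beta),
\end{equation}
where
\[
I(\beta)=\mu_\beta(\cC=\{0\})=\e^{-2b}\pi_\beta(B),\qquad R(\beta)=\mu_\beta(2\le|\cC|<\infty).
\]

The rest of this subsection is heuristic and is not used in the proofs. Keep only the vertices with $|x|\le2$. Each orthogonal pair $z,z'\in N$ has the common neighbour $z+z'$, and summing over the spin there gives a factor proportional to $1+t^2\sigma_z\sigma_{z'}$. Thus the spins in $N$ are essentially a Curie--Weiss model with coupling $\beta^2=b^2/n^2$.

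This coupling is too weak to affect typical configurations, but it multiplies the probability of complete alignment by about $\e^{n^2\beta^2/2}=\e^{b^2/2}$. The $n$ unsatisfied edges at the origin contribute about $\e^{-b}$. Hence
\[
I(\beta)\approx2^{-n-1}\e^{-b+b^2/2}.
\]
The exponent is minimal at $b=1$, which by \eqref{betac} is also the critical point to leading order. This approximation therefore cannot decide the question.

\section{Bounds on correlations}\label{sec-corr}

\subsection{Adding edges and pinning spins}
For $S\subset V(H)$, let $\av{\cdot}^S_H$ be the expectation conditioned on $\sigma_x=+1$ for all $x\in S$. We say that $S$ is {\em pinned}. We write $H-S$ and $H-e$ for the graphs with the vertices of $S$, respectively the edge $e$, removed.

We use two classical inequalities for non-negative couplings and external fields; see \cite{FV,GHS}.
\begin{itemize}
\item {\em Griffiths' inequalities.} The expectation of a product of spins is non-negative, and is non-decreasing in all couplings and fields. In particular, it does not decrease when edges are added or spins are pinned.
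\item {\em The GHS inequality.} The covariance of two spins is non-increasing in all fields.
\end{itemize}
The next two lemmas are standard consequences. Bounds like \eqref{eq-step} go back to Fisher \cite{Fis} and Simon \cite{Sim}.

\begin{lemma}[Adding an edge]\label{lem-edge}
Let $H'$ be obtained from $H$ by adding a coupling $J\ge0$ between $x$ and $y$. Put $s=\tanh J$ and $\av{\cdot}=\av{\cdot}^S_H$, where $S$ may be empty. Then, for every function $F$,
\begin{equation}\label{eq-add}
\av{F}^S_{H'}=\frac{\av{F}+s\av{F\sigma_x\sigma_y}}{1+s\av{\sigma_x\sigma_y}}.
\end{equation}
In particular,
\begin{equation}\label{eq-inc}
\av{\sigma_x\sigma_v}^S_{H'}-\av{\sigma_x\sigma_v}
=s\,\frac{\av{\sigma_y\sigma_v}-\av{\sigma_x\sigma_v}\av{\sigma_x\sigma_y}}{1+s\av{\sigma_x\sigma_y}}.
\end{equation}
If all couplings of $H$ equal $\beta$ and $x\notin S$, then
\begin{equation}\label{eq-step}
\av{\sigma_x}^S_H\le\beta\sum_{y\colon xy\in E(H)}\av{\sigma_y}^S_{H-xy}.
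\end{equation}
\end{lemma}

\begin{proof}
Since $\e^{J\sigma_x\sigma_y}$ is proportional to $1+s\sigma_x\sigma_y$, we get \eqref{eq-add} and \eqref{eq-inc}. For \eqref{eq-step}, remove all edges at $x$, so that $\sigma_x$ has mean zero, and put them back one at a time. By \eqref{eq-add}, the edge $xy$ raises the mean of $\sigma_x$ by at most $t\le\beta$ times the mean of $\sigma_y$ in a subgraph of $H-xy$. Griffiths' inequalities give the claim.
\end{proof}

\begin{lemma}[Pinning and deleting vertices]\label{lem-pin}
For $u,v\notin S$,
\begin{align}
\av{\sigma_u}^S_H&\le\sum_{z\in S}\av{\sigma_u\sigma_z}_H,\label{eq-sub}\\
\av{\sigma_u\sigma_v}^S_H-\av{\sigma_u\sigma_v}_{H-S}&\le\av{\sigma_u}^S_H\av{\sigma_v}^S_H,\label{eq-pin}\\
\av{\sigma_u\sigma_v}_H-\av{\sigma_u\sigma_v}_{H-S}&\le\sum_{z\in S}\av{\sigma_u\sigma_z}_H\av{\sigma_z\sigma_v}_H.\label{eq-del}
\end{align}
\end{lemma}

\begin{proof}
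By the GHS inequality, the mean of $\sigma_u$ is a subadditive function of a non-negative field. Pinning is the limit of an infinite field, and $\av{\sigma_u}^{\{z\}}_H=\av{\sigma_u\sigma_z}_H$. This gives \eqref{eq-sub}.

Next, $\av{\cdot}^S_H$ is the model on $H-S$ in a non-negative field. The covariance of $\sigma_u$ and $\sigma_v$ in it is at most their covariance in zero field, which is \eqref{eq-pin}.

When $S=\{z\}$, the spin-flip symmetry turns \eqref{eq-pin} into \eqref{eq-del}. For general $S$, delete its vertices one at a time and use Griffiths' inequalities.
\end{proof}

\subsection{The two-point function}
Let $\beta<\beta_c$ and $G(x)=\E_{\mu_\beta}[\sigma_0\sigma_x]$. Then $\av{\sigma_x\sigma_y}_H\le G(x-y)$ for every finite subgraph $H$ of $\Z^d$. Let $D$ be the uniform distribution on $N$, with Fourier transform $\hat D(\xi)=\frac1d\sum_i\cos\xi_i$. The function $G$ is summable \cite{ABF}, and the infrared bound \cite{FSS} states that
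\begin{equation}\label{eq-IR}
0\le b\,\hat G(\xi)\le\frac1{1-\hat D(\xi)}.
\end{equation}

\begin{lemma}[The two-point function up to criticality]\label{lem-G}
Equation \eqref{betac} holds, so that $1<n\beta_c<2$. Moreover, for $\beta<\beta_c$,
\begin{enumerate}[(a)]
\item $\sum_xG(x)^2=O(1)$ and $b^2(D^{*9}*G*G)(0)=O(n^{-9/2})$;
\item $G(x)\le b^3(D^{*3}*G)(x)$ for $|x|\ge3$;
\item $G(x)=O(n^{-|x|})$ for $1\le|x|\le5$, and $G(x)\le\beta+O(n^{-2})$ for $|x|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $\int$ is the integral for the uniform probability measure on $[-\pi,\pi]^d$. The integral $\int(1-\hat D)^{-4}$ is finite for $d=9$. For larger $d$, the function $\hat D$ is the average of its nine-dimensional versions over all sets of nine coordinates. By Jensen's inequality, the integral is therefore bounded uniformly in $d\ge9$.

The steps of a closed walk can be matched in opposite pairs, so $\int\hat D^{2j}=D^{*2j}(0)\le(2j-1)!!\,n^{-j}$. By the Cauchy--Schwarz inequality and $1-\hat D\le2$,
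\begin{equation}\label{eq-RW}
\int\frac{|\hat D|^j}{(1-\hat D)^i}=O(n^{-j/2})\qquad\text{for }i\in\{1,2\}\text{ and }0\le j\le10.
\end{equation}

Fisher's bound $\tanh\beta_c\ge1/(n-1)$ \cite{Fis} gives $n\beta_c\ge1+1/n$. In the other direction, for every $\beta<\beta_c$,
\[
b=b\,G(0)\le\int\frac1{1-\hat D}=\int\Big(1+\hat D+\hat D^2+\hat D^3+\frac{\hat D^4}{1-\hat D}\Big)=1+\frac1n+O(n^{-2}).
\]
This proves \eqref{betac}. Part (a) follows from \eqref{eq-IR} and \eqref{eq-RW}; for the first bound we may assume $b\ge1$, because $G$ is non-decreasing in $\beta$.

Apply \eqref{eq-step} with $S=\{0\}$ and let the volume grow. This gives $G\le\delta_0+bD*G$, and by iteration
\begin{equation}\label{eq-iter}
G\le\sum_{j=0}^{k-1}b^jD^{*j}+b^kD^{*k}*G\qquad(k\ge1).
\end{equation}
Taking $k=3$ proves (b).

For (c), let $|x|=\ell\le5$ and take $k=2\ell$. A walk from $0$ to $x$ must contain $\ell$ steps in prescribed directions, so $D^{*j}(x)\le j^\ell n^{-\ell}$. The last term of \eqref{eq-iter} is $O(n^{-\ell})$ by \eqref{eq-IR} and \eqref{eq-RW}. Finally, if $|x|=1$, then all neighbours of $x$ other than $0$ have norm two. Hence $G(x)\le\beta(1+n\,O(n^{-2}))$.
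\end{proof}

We will repeatedly use a simple fact. If $|x-y|=\ell$, then at most $\ell$ neighbours of $x$ are at distance $\ell-1$ from $y$, and all the others are at distance $\ell+1$.

\begin{lemma}[Nearest-neighbour correlations]\label{lem-nn}
Let $\beta<\beta_c$ and $\Lambda=\Lambda_L$ with $L\ge5$. For every edge $xy$ with $|x|,|y|\le3$,
\[
\av{\sigma_x\sigma_y}_{\Lambda-xy}=n\beta^3+O(n^{-3}),\qquad
\av{\sigma_x\sigma_y}_{\Lambda}=\beta+n\beta^3+O(n^{-3}).
\]
\end{lemma}

\begin{proof}
Let $Y=\av{\sigma_x\sigma_y}_{\Lambda-xy}$. The graph $\Lambda-xy$ contains $n-2$ internally disjoint paths of length three from $x$ to $y$. Keeping only these paths gives
\[
Y\ge\tanh\big((n-2)\atanh(t^3)\big)=n\beta^3+O(n^{-3}).
\]

For the upper bound, apply \eqref{eq-step} at $x$ with $S=\{y\}$. The neighbour $2x-y$ contributes at most $\beta\,G(2x-2y)=O(n^{-3})$. At each of the $n-2$ neighbours $x+z$ with $z\perp y-x$, apply \eqref{eq-step} once more. The step back to $x$ is now excluded. One remaining neighbour of $x+z$ is adjacent to $y$, and the others are at distance three from $y$. By Lemma \ref{lem-G}(c),
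\[
Y\le(n-2)\beta^2\big(\beta+O(n^{-2})+n\,O(n^{-3})\big)+O(n^{-3})=n\beta^3+O(n^{-3}).
\]
The second claim follows, since $\av{\sigma_x\sigma_y}_\Lambda=(t+Y)/(1+tY)$ by \eqref{eq-add}.
\end{proof}

\section{An isolated plus spin}\label{sec-iso}

\subsection{Strategy of the proof}
Throughout this section, $\beta<\beta_c$ and $\Lambda=\Lambda_L$ with $L\ge5$. For $S\subset V(\Lambda)$, let $\pi_{\beta,\Lambda}(S)$ be the probability under $\av{\cdot}_\Lambda$ that all spins in $S$ are plus. Differentiating gives
\begin{equation}\label{eq-dlog}
\frac{\dd}{\dd\beta}\log\pi_{\beta,\Lambda}(S)=\sum_{uv\in E(\Lambda)}\Delta^S_{uv},
\qquad
\Delta^S_{uv}=\av{\sigma_u\sigma_v}^S_\Lambda-\av{\sigma_u\sigma_v}_\Lambda .
\end{equation}
By Griffiths' inequalities and \eqref{eq-pin},
\begin{equation}\label{eq-Delta}
0\le\Delta^S_{uv}\le\av{\sigma_u}^S_\Lambda\av{\sigma_v}^S_\Lambda .
\end{equation}
The upper bound also holds, trivially, when $u$ or $v$ is in $S$.

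We now take $S=B$, and abbreviate $\Delta_{uv}=\Delta^B_{uv}$ and $m_u=\av{\sigma_u}^B_\Lambda$. Our aim is the following estimate.

\begin{proposition}[Derivative for the unit ball]\label{prop-ball}
Uniformly in $\beta<\beta_c$ and $L\ge5$,
\[
\sum_{uv\in E(\Lambda)}\Delta_{uv}=n+nb-3b+6b^3+O(1/n).
\]
\end{proposition}

Let {\em layer} $\ell$ be the set of edges between vertices of norm $\ell$ and $\ell+1$, and let $\Sigma_\ell$ be the sum of $\Delta_{uv}$ over this layer. We compute $\Sigma_0$, $\Sigma_1$ and $\Sigma_2$ up to $O(1/n)$. The upper bounds come from Section \ref{sec-corr}, and the matching lower bounds from explicit subgraphs. The other layers are bounded by a bubble diagram, as in Sokal's bound on the specific heat \cite{Sok}.

\subsection{Magnetizations near the pinned ball}
Call a vertex {\em generic} if all its coordinates lie in $\{-1,0,1\}$. An edge $uv$ of layer $2$ with generic upper endpoint $v$ can be written as
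\begin{equation}\label{eq-gen}
u=z_1+z_2,\qquad v=z_1+z_2+z_3,
\end{equation}
with pairwise orthogonal $z_1,z_2,z_3\in N$. The other two neighbours of $v$ of norm two are
\[
w_1=z_1+z_3,\qquad w_2=z_2+z_3.
\]
Let $T_{uv}$ be the graph with the six edges $vw_i$, $w_iz_i$ and $w_iz_3$, for $i=1,2$.

\begin{lemma}[Magnetizations]\label{lem-mag}
For $2\le|x|\le4$ we have $m_x=O(n^{1-|x|})$. Moreover, for $u,v$ as in \eqref{eq-gen},
\begin{align}
\av{\sigma_v}^{\{z_1,z_2,z_3\}}_{T_{uv}}&=4\beta^2+O(n^{-4}),\label{eq-vlow}\\
\av{\sigma_v}^B_{\Lambda-uv}&\le4\beta^2+O(n^{-3}),\label{eq-vup}\\
m_u&=2\beta+4n\beta^3+O(n^{-3}).\label{eq-mu}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq-sub}, $m_x\le\sum_{z\in B}G(x-z)$. At most $|x|$ points of $N$ are at distance $|x|-1$ from $x$, and the others are at distance $|x|+1$. The first claim thus follows from Lemma \ref{lem-G}(c).

{\em Upper bounds.} A generic vertex $w$ of norm two has two neighbours in $B$, and its other neighbours have norm three. By \eqref{eq-step},
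\[
m_w\le\beta\big(2+n\,O(n^{-2})\big)=2\beta+O(n^{-2}).
\]
In $\Lambda-uv$, the neighbours of $v$ are $w_1$, $w_2$ and vertices of norm four. Hence
\[
\av{\sigma_v}^B_{\Lambda-uv}\le\beta\big(m_{w_1}+m_{w_2}+n\,O(n^{-3})\big)\le4\beta^2+O(n^{-3}),
\]
which is \eqref{eq-vup}. The vertex $u$ has $n-4$ generic and two non-generic neighbours of norm three. Applying \eqref{eq-step} at $u$ gives
\[
m_u\le\beta\Big(2+(n-4)\big(4\beta^2+O(n^{-3})\big)+O(n^{-2})\Big)=2\beta+4n\beta^3+O(n^{-3}).
\]

{\em Lower bounds.} Suppose that a spin in a field $h$ has a single unpinned neighbour. Summing over that spin adds
\[
\psi(h)=\atanh(t\tanh h)
\]
to the field at the neighbour. For $h=O(1/n)$ we have $\psi(h)=\beta h\,(1+O(n^{-2}))$. In $T_{uv}$, the pinned spins give each $w_i$ the field $2\beta$. The effective field at $v$ is therefore $2\psi(2\beta)$, which proves \eqref{eq-vlow}.

Now keep the edges $uz_1$ and $uz_2$ and, for each of the $n-4$ choices of $z_3$, the edge $uv$ and the graph $T_{uv}$. Different choices of $z_3$ give different vertices $v,w_1,w_2$. The unpinned vertices thus form a tree rooted at $u$, and
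\[
m_u\ge\tanh\Big(2\beta+(n-4)\,\psi\big(2\psi(2\beta)\big)\Big)=2\beta+4n\beta^3+O(n^{-3}).\qedhere
\]
\end{proof}

\subsection{The edges of layer two}
For these edges, the two correlations in $\Delta_{uv}$ are of order $1/n$, while we need their difference up to $O(n^{-4})$. We compare both of them to the correlation in the graph with $B$ deleted.

\begin{lemma}[A generic edge of layer two]\label{lem-two}
For $u,v$ as in \eqref{eq-gen}, $\Delta_{uv}=6\beta^3+O(n^{-4})$.
\end{lemma}

\begin{proof}
Let $H=\Lambda-uv$, and put
\[
X=\av{\sigma_u\sigma_v}^B_H,\qquad Y=\av{\sigma_u\sigma_v}_H,\qquad Y_0=\av{\sigma_u\sigma_v}_{H-B}.
\]
Then $0\le Y_0\le Y\le X\le Y_0+m_um_v$. By Lemmas \ref{lem-nn} and \ref{lem-mag}, all three numbers are $O(n^{-2})$. By \eqref{eq-add},
\begin{equation}\label{eq-XY}
\Delta_{uv}=\frac{t+X}{1+tX}-\frac{t+Y}{1+tY}=(X-Y)\big(1+O(n^{-2})\big).
\end{equation}
It thus suffices to prove that
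\begin{equation}\label{eq-82}
X-Y_0=8\beta^3+O(n^{-4}),\qquad Y-Y_0=2\beta^3+O(n^{-4}).
\end{equation}

{\em Upper bound on $X-Y_0$.} By \eqref{eq-pin}, \eqref{eq-vup} and \eqref{eq-mu},
\[
X-Y_0\le\big(2\beta+O(n^{-2})\big)\big(4\beta^2+O(n^{-3})\big)=8\beta^3+O(n^{-4}).
\]

{\em Lower bound on $X-Y_0$.} Let $H_1$ be $H$ without the edges $uz_1$ and $uz_2$. Since $H_1-B=H-B$, we have $\av{\sigma_u\sigma_v}^B_{H_1}\ge Y_0$. When $B$ is pinned, the two removed edges act as one coupling $2\beta$ between $u$ and $z_1$. Hence \eqref{eq-inc}, with $s=\tanh(2\beta)$, gives
\[
X-Y_0\ge s\,\frac{\av{\sigma_v}^B_{H_1}-\av{\sigma_u\sigma_v}^B_{H_1}\av{\sigma_u}^B_{H_1}}{1+s\av{\sigma_u}^B_{H_1}}.
\]
The graph $H_1$ contains $T_{uv}$, so $\av{\sigma_v}^B_{H_1}\ge4\beta^2-O(n^{-4})$ by \eqref{eq-vlow}. The subtracted product is at most $Xm_u=O(n^{-3})$, and the denominator is $1+O(n^{-2})$. Thus $X-Y_0\ge8\beta^3-O(n^{-4})$.

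{\em Upper bound on $Y-Y_0$.} We use \eqref{eq-del} with $S=B$. Let $i\in\{1,2\}$. In $H$, the only neighbour of $v$ that is adjacent to $z_i$ is $w_i$. The other neighbours of $v$ are at distance three from $z_i$. By \eqref{eq-step} with $S=\{z_i\}$ and Lemma \ref{lem-G}(c),
\[
\av{\sigma_{z_i}\sigma_v}_H\le\beta\big(\beta+O(n^{-2})+n\,O(n^{-3})\big)=\beta^2+O(n^{-3}).
\]
Also $\av{\sigma_u\sigma_{z_i}}_H\le\beta+O(n^{-2})$. So $z_1$ and $z_2$ together contribute at most $2\beta^3+O(n^{-4})$ to \eqref{eq-del}.

For $z=0$ and $z=z_3$ we have $|u-z|+|v-z|=5$. For all remaining $z\in N$ we have $|u-z|=3$ and $|v-z|=4$. These terms contribute $O(n^{-5})+n\,O(n^{-7})$.

{\em Lower bound on $Y-Y_0$.} Starting from $H-B$, add the path $u,z_1,w_1$ and then the path $u,z_2,w_2$. The result is a subgraph of $H$. Summing over the spin at $z_i$ turns the $i$th path into a coupling $J$ between $u$ and $w_i$ with $\tanh J=t^2$. At both stages,
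\[
\av{\sigma_{w_i}\sigma_v}\ge t,\qquad \av{\sigma_u\sigma_v}\le Y=O(n^{-2}),\qquad \av{\sigma_u\sigma_{w_i}}\le G(u-w_i)=O(n^{-2}),
\]
where the first bound uses the edge $w_iv$ of $H-B$. By \eqref{eq-inc}, each path raises $\av{\sigma_u\sigma_v}$ by at least $t^3-O(n^{-6})$. This completes the proof of \eqref{eq-82}.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Proposition \ref{prop-ball}]
We sum over the layers.

\medskip\noindent$\bullet$ {\em Layer $0$.} Each of the $n$ edges has $\Delta_{0z}=1-\av{\sigma_0\sigma_z}_\Lambda$. By Lemma \ref{lem-nn},
\[
\Sigma_0=n-b+O(1/n).
\]

\noindent$\bullet$ {\em Layer $1$.} For an edge $zu$ with $z\in N$ and $|u|=2$, we have $\Delta_{zu}=m_u-\av{\sigma_z\sigma_u}_\Lambda$. There are $n$ edges with $u=2z$. For these, \eqref{eq-step} and Lemma \ref{lem-mag} give $m_u\le\beta+O(n^{-2})$, so that $0\le\Delta_{zu}\le O(n^{-2})$. For the other $n(n-2)$ edges, $u$ is generic. Then \eqref{eq-mu} and Lemma \ref{lem-nn} give $\Delta_{zu}=\beta+3n\beta^3+O(n^{-3})$. Hence
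\[
\Sigma_1=nb-2b+3b^3+O(1/n).
\]

\noindent$\bullet$ {\em Layer $2$.} There are $O(n^2)$ edges with a non-generic upper endpoint. Each has $\Delta_{uv}=O(n^{-3})$, by \eqref{eq-Delta} and Lemma \ref{lem-mag}. There are $n(n-2)(n-4)/2$ edges of the form \eqref{eq-gen}. By Lemma \ref{lem-two},
\[
\Sigma_2=3b^3+O(1/n).
\]

\noindent$\bullet$ {\em Layer $3$.} There are at most $n^4$ edges, each with $\Delta_{uv}\le m_um_v=O(n^{-5})$. Thus $\Sigma_3=O(1/n)$.

\medskip\noindent$\bullet$ {\em Layers $\ell\ge4$.} Let $|u|\ge4$. Once $N$ is pinned, the spin at the origin has no effect on $\sigma_u$. By \eqref{eq-sub} and Lemma \ref{lem-G}(b),
\[
m_u\le\sum_{z\in N}G(u-z)\le nb^3(D^{*4}*G)(u)=:g(u).
\]
By \eqref{eq-Delta} and Lemma \ref{lem-G}(a),
\[
\sum_{\ell\ge4}\Sigma_\ell\le\frac n2\sum_{u\in\Z^d}g(u)(D*g)(u)=\frac{n^3b^6}2(D^{*9}*G*G)(0)=O(n^{-3/2}).
\]
Adding the five contributions proves the proposition.
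\end{proof}

\section{Larger finite clusters}\label{sec-large}
In this section we show that $R$ and its derivative are exponentially smaller than $2^{-n}$.

\subsection{Tail bounds}
We compare the plus spins with independent site percolation, as in \cite{ABL}. The bound on the radius uses the hyperplane exploration of Chayes, Chayes and Newman \cite{CCN}. For a finite non-empty cluster, let $\rad\cC=\max_{x\in\cC}\|x\|_\infty$.

\begin{lemma}[Volume and radius]\label{lem-tail}
There is an absolute constant $c>0$ such that, for all $\beta\le2/n$,
\begin{align}
\mu_\beta(j\le|\cC|<\infty)&\le\e^{-cjn/2}&&(1\le j\le n/8),\label{eq-vol}\\
\mu_\beta(1\le|\cC|<\infty,\ \rad\cC\ge r)&\le n\,\e^{-cr}&&(r=0,1,\dots).\label{eq-rad}
\end{align}
\end{lemma}

\begin{proof}
Given all other spins, a spin is plus with probability at least $p=1/(1+\e^4)$. Reveal the spins of a set one at a time. This shows that, conditionally on the spins outside the set, the plus spins inside it dominate independent site percolation with density $p$.

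The critical density of site percolation on $\Z^k$ tends to zero as $k\to\infty$ \cite{Kes}. Fix $k$ such that, at density $p$, the origin of $\Z^k$ lies in an infinite open cluster with positive probability. Write this probability as $1-\e^{-c}$. Both $k$ and $c$ are absolute constants.

Given $k$ coordinate directions, a {\em sheet} is a translate of the sublattice that they span. Call a vertex {\em good} if it lies in an infinite cluster of plus spins within its sheet. If $\cC$ is finite, then no neighbour of a vertex of $\cC$ is good.

{\em Volume.} If $|\cC|\ge j$, then $\cC$ contains a connected set $K\ni0$ of size $j$. There are at most $n^{2j}$ such sets, since each is traced by a walk of $2(j-1)$ steps. Fix $K$. Its vertices are supported on a set $A$ of at most $j-1$ coordinates. Choose a set $A'$ of $k$ other coordinates to define the sheets. With $e_i$ the $i$th unit vector, let
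\[
U=\{x\pm e_i\colon x\in K,\ i\notin A\cup A'\}.
\]
The set $U$ consists of at least $j(n-2j-2k)\ge2jn/3$ neighbours of $K$, which lie in distinct sheets. By domination, the probability that none of them is good is at most $\e^{-2cjn/3}$. For large $d$ we have $n^{2j}\e^{-2cjn/3}\le\e^{-cjn/2}$, which proves \eqref{eq-vol}.

{\em Radius.} By symmetry, it suffices to bound by $\e^{-cr}$ the probability that $\cC$ is finite and meets $\{x_1\ge r\}$. Use the coordinates $2,\dots,k+1$ to define the sheets. For $s\ge1$, consider the plus cluster of the origin within the half-space $\{x_1<s\}$. If it meets $\{x_1=s-1\}$, take the first such vertex in a fixed enumeration, and let $y_s$ be its neighbour in $\{x_1=s\}$.

Let $\mathcal A_s$ be the event that $y_s$ exists and is not good. The vertex $y_s$ is determined by the spins in $\{x_1<s\}$, and its sheet lies in $\{x_1=s\}$. So $\mathcal A_s$ depends only on the spins in $\{x_1\le s\}$, and its conditional probability given the spins in $\{x_1<s\}$ is at most $\e^{-c}$. If $\cC$ is finite and meets $\{x_1\ge r\}$, then $\mathcal A_1,\dots,\mathcal A_r$ all occur. This proves \eqref{eq-rad}.
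\end{proof}

\begin{lemma}[Second moment]\label{lem-mom}
For $\beta<\beta_c$,
\[
\E_{\mu_\beta}\big[|\bar\cC|^2;\,2\le|\cC|<\infty\big]\le3^{-n}.
\]
\end{lemma}

\begin{proof}
Let $j_0=2+\lceil4/c\rceil$, which is an absolute constant, and let $j_1=\lfloor n/8\rfloor$. If $|\cC|<j_1$, then $|\bar\cC|\le n^2$. We consider three ranges.

\medskip\noindent$\bullet$ {\em $2\le|\cC|<j_0$.} There are $n^{O(1)}$ possible clusters $K$. Fix one, let $z\in K$ be a neighbour of $0$, and let $A$ be the set of coordinates on which $K$ is supported. On the event $\cC=K$, all spins in
\[
U=\{x\pm e_i\colon x\in\{0,z\},\ i\notin A\}
\]
are minus. Here $2n-4j_0\le|U|\le2n$. Enumerate $U$ as $x^1,x^2,\dots$ and condition on one spin at a time. By the spin-flip symmetry and \eqref{eq-sub} in the infinite-volume limit,
\[
\mu_\beta(\cC=K)\le\pi_\beta(U)\le\prod_{i}\frac12\Big(1+\sum_{l<i}G(x^i-x^l)\Big)\le2^{-|U|}\exp\Big\{\sum_{l<i}G(x^i-x^l)\Big\}.
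\]
Each vertex of $U$ has one neighbour in $U$, and is at distance two or three from the rest of $U$. By Lemma \ref{lem-G}(c), the last exponent is $O(1)$. This range thus contributes at most $n^{O(1)}4^{-n}$.

\medskip\noindent$\bullet$ {\em $j_0\le|\cC|<j_1$.} By \eqref{eq-vol}, the contribution is at most $n^4\e^{-2n}$.

\medskip\noindent$\bullet$ {\em $j_1\le|\cC|<\infty$.} Since $|\bar\cC|\le(2\rad\cC+3)^d$, the bound \eqref{eq-rad} gives
\[
\E_{\mu_\beta}\big[|\bar\cC|^4;\,1\le|\cC|<\infty\big]\le n\sum_{r\ge0}(2r+3)^{2n}\e^{-cr}\le\e^{O(n\log n)}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq-vol}, the contribution is at most $\exp\{-cj_1n/4+O(n\log n)\}$.

\medskip
For large $d$, the three contributions add up to less than $3^{-n}$.
\end{proof}

\subsection{Dependence on the temperature}
\begin{proposition}[The remainder]\label{prop-R}
On $[0,\beta_c]$ we have $0\le R\le3^{-n}$, and $R$ is Lipschitz with constant $O(n3^{-n})$.
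\end{proposition}

\begin{proof}
The bound on $R$ follows from Lemma \ref{lem-mom}, together with Fatou's lemma at $\beta=\beta_c$.

Let $S$ be finite and $\beta<\beta_c$, and put $g_S(u)=\sum_{z\in S}G(u-z)$. By \eqref{eq-sub} we have $\av{\sigma_u}^S_\Lambda\le g_S(u)$, and this also holds for $u\in S$. By \eqref{eq-dlog}, \eqref{eq-Delta} and Lemma \ref{lem-G}(a),
\[
0\le\frac{\dd}{\dd\beta}\log\pi_{\beta,\Lambda}(S)\le\frac n2\sum_ug_S(u)^2\le\frac n2|S|^2\sum_xG(x)^2=O(n|S|^2).
\]
Let $L\to\infty$ and use continuity at $\beta_c$. It follows that $\log\pi_\beta(S)$ is Lipschitz on $[0,\beta_c]$ with constant $O(n|S|^2)$.

Since $|\partial K|\le n|K|$, equation \eqref{eq-flip} shows that $\log\mu_\beta(\cC=K)$ is Lipschitz with constant $O(n|\bar K|^2)$. Therefore, for $0\le\beta_1<\beta_2\le\beta_c$,
\[
\big|\mu_{\beta_2}(\cC=K)-\mu_{\beta_1}(\cC=K)\big|\le O(n)\int_{\beta_1}^{\beta_2}|\bar K|^2\mu_\beta(\cC=K)\,\dd\beta.
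\]
Sum over all finite connected $K\ni0$ with $|K|\ge2$, and apply Lemma \ref{lem-mom}.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}
Define
\[
h(b)=n(b-1)+6b^3-3b.
\]

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Integrate \eqref{eq-dlog} with $S=B$, apply Proposition \ref{prop-ball}, and let $L\to\infty$. Since $I(\beta)=\e^{-2n\beta}\pi_\beta(B)$, we obtain
\[
\log I(\beta_2)-\log I(\beta_1)=\int_{\beta_1}^{\beta_2}h(n\beta)\,\dd\beta+O\Big(\frac{\beta_2-\beta_1}n\Big)
\]
for $0\le\beta_1<\beta_2<\beta_c$. By continuity, this also holds for $\beta_2=\beta_c$. Thus $\log I$ is Lipschitz, and
\[
(\log I)'=h(b)+O(1/n)=O(n)
\]
almost everywhere. As $I(0)=2^{-n-1}$ and $\beta_c<2/n$, the ratio $I(\beta)/2^{-n}$ is bounded above and below by positive absolute constants.

By \eqref{eq-split} and Proposition \ref{prop-R}, the function $\frac12-\Theta=I+R$ is Lipschitz, and almost everywhere
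\[
\big(\log(I+R)\big)'=\frac{I}{I+R}\,(\log I)'+\frac{R'}{I+R}=(\log I)'+O\big(n(2/3)^n\big).
\]
This proves \eqref{eq-der}. Integrating from $0$, where $I+R=2^{-n-1}\big(1+O((2/3)^n)\big)$, gives \eqref{eq-exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $h'(b)\ge n-3\ge n/2$ and $h(1-3/n)=O(1/n)$. Hence
\[
h(b)\le-\frac{\kappa}{2n}+O(1/n)\quad\text{for }b\le n\beta_-,\qquad
h(b)\ge\frac{\kappa}{2n}-O(1/n)\quad\text{for }b\ge n\beta_+,
\]
where the implicit constants do not depend on $\kappa$. Fix $\kappa$ so large that $\kappa/(2n)$ exceeds these error terms plus the one in \eqref{eq-der}. For large $d$ we have $0<\beta_-<\beta_+<1/n<\beta_c$. The derivative in \eqref{eq-der} is then negative almost everywhere on $[0,\beta_-]$, and positive almost everywhere on $[\beta_+,\beta_c]$. This proves (a) and the monotonicity in (b).

On $[\beta_+,\beta_c]$ we have $h(b)=n(b-1+3/n)+O(1/n)$. By \eqref{betac}, the quantity $b-1+3/n$ runs there from $O(n^{-2})$ to $4/n+O(n^{-2})$. Integrating \eqref{eq-der} gives
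\[
\log\frac{\frac12-\Theta(\beta_c)}{\frac12-\Theta(\beta_+)}=\frac8{n^2}+O(n^{-3}).
\]
By \eqref{eq-exp}, $\frac12-\Theta(\beta_+)=2^{-n-1}\e^{-1/2}(1+O(1/n))$. Since $n=2d$, the formula in (b) follows.

The first claim in (c) follows from \eqref{eq-split}. For the second, let $c$ be as in Lemma \ref{lem-tail}, and put $\varepsilon=\e^{-cd}$ and $\beta=(1+\varepsilon)\beta_c$. Then $\beta\le2/n$ for large $d$. The mean-field bound of Duminil-Copin and Tassion \cite{DCT} states that $m^*(\beta)\ge(1-\beta_c^2/\beta^2)^{1/2}$ for $\beta>\beta_c$, so $m^*(\beta)\ge\sqrt{\varepsilon/2}$. By \eqref{eq-vol} with $j=1$,
\[
\Theta(\beta)=\frac{1+m^*(\beta)}2-\mu_\beta(1\le|\cC|<\infty)\ge\frac12+\frac12\sqrt{\varepsilon/2}-\varepsilon>\frac12
\]
for large $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conn}]
Fix $\beta<\beta_c$. The measure $\mu_\beta$ is translation invariant and has finite energy. By the Burton--Keane theorem \cite{BK}, there is almost surely at most one infinite plus cluster. Thus, up to a null set, the event $\{x\in\cC,\ |\cC|=\infty\}$ is the event that both $0$ and $x$ lie in infinite plus clusters.

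Being the unique Gibbs measure, $\mu_\beta$ has a trivial tail $\sigma$-field and is therefore mixing. So the probability of this event tends to $\Theta(\beta)^2$ as $|x|\to\infty$. Also,
\[
\mu_\beta(x\in\cC,\ |\cC|<\infty)\le\mu_\beta(|x|\le|\cC|<\infty)\to0.
\]
Hence $\mu_\beta(x\in\cC)\to\Theta(\beta)^2$. The claim follows, because $\Theta(\beta_1)>\Theta(\beta_2)$ by Theorem \ref{thm-main}(b).
\end{proof}

\end{document}
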